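\documentclass[journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\SNR}{\mathrm{SNR}}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Approximation Limits of Fair Resource Allocation\\ in Single-Cell and Multicell MISO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear precoding can be optimized efficiently for max-min fairness. Other common notions of fairness lead to NP-hard multicell problems, but this does not tell how close to the optimum a fast algorithm can get. We settle this question for \emph{proportional fairness}. Consider one base station with $K$ single-antenna users, perfect channel knowledge, and a total power constraint, and let $\Lambda=1+\ln(1+\SNR)$. For every $\varepsilon>0$, it is NP-hard to approximate the largest geometric mean of the rates within a factor $(K\Lambda)^{1-\varepsilon}$. Equal-power maximum ratio transmission is always within a factor $2K\Lambda$, so no polynomial-time algorithm has an essentially better guarantee unless $\mathrm{P}=\mathrm{NP}$. Proportional fairness is also a sharp transition point among the $\alpha$-fair utilities. When the SNR is polynomial in $K$, every $\alpha<1$ admits a polylogarithmic approximation, while every finite $\alpha>1$ (including the harmonic mean) is NP-hard to approximate within $2^{(\log K)^{1-\varepsilon}}$. With two cells and no data sharing, even a factor exponential in $K$ is NP-hard for proportional fairness. The main tool is an \emph{embedding of arbitrary monotone Boolean formulas} into the performance region of a single cell.
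\end{abstract}

\begin{IEEEkeywords}
Beamforming, hardness of approximation, harmonic mean, monotonic optimization, performance region, proportional fairness.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{F}{airness} has a computational price in multiantenna systems. The rates that can be delivered simultaneously form a non-convex region, and the system designer must choose a point in it. Maximizing the sum rate may leave users without service, while maximizing the smallest rate lets a single weak user hold back everyone else. Proportional fairness \cite{Kelly1998} is the usual compromise, and the $\alpha$-fair utilities \cite{Mo2000} interpolate between all three. It is therefore important to know how well these criteria can be optimized in reasonable time.

One end of this range is well understood. Fixed rate targets give a convex feasibility problem \cite{Bengtsson2001,Schubert2004,Wiesel2006,Yu2007}, and max-min fairness follows by bisection. There are extensions to uncertain channel state information (CSI) \cite{Bjornson2012,Ma2017}. For the other criteria, the closest earlier results are due to Luo and Zhang \cite{Luo2008}, who treated multicarrier power control, and to Liu, Dai, and Luo \cite{Liu2011}. The latter showed that the sum rate, proportional fairness, and the harmonic mean are NP-hard to maximize in the multiple-input single-output (MISO) interference channel. Research has since concentrated on locally convergent methods \cite{Shi2011}, tractable special cases \cite{Kuroda2026}, and global search with exponential running time \cite{Utschick2012,Liu2012,Bjornson2012}; see \cite{Liu2024} for a survey. In particular, Bj\"ornson \emph{et al.} \cite{Bjornson2012} gave a branch-reduce-and-bound algorithm for arbitrary monotonic utilities. They observed that a designer who needs speed must either use a max-min type criterion or accept a suboptimal solution.

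These results leave two questions open. First, how suboptimal must that solution be? NP-hardness of exact optimization is compatible with a fast algorithm that is always within one percent. In other areas it is compatible with good guarantees; for example, proportional fairness in the allocation of indivisible goods has a constant-factor approximation \cite{Cole2018}. Second, does the difficulty remain when all antennas cooperate? The reductions in \cite{Liu2011} use many transmitters that serve separate users, and do not apply to a single cell or to ideal network MIMO.

In this paper, we answer both questions for proportional fairness. The best guarantee available in polynomial time is essentially that of equal-power maximum ratio transmission (MRT), which ignores interference altogether. This holds in a single cell with perfect CSI and one power constraint. We are not aware of any earlier inapproximability result for proportional fairness or the harmonic mean in this system. Table~\ref{table_summary} collects the results, which are organized as follows:

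\begin{itemize}
\item Section~\ref{section_model} defines the system, the utilities, and the notion of approximation, and states the known results that we use.

\item Section~\ref{section_embedding} embeds an arbitrary \emph{monotone Boolean formula} into a single-cell performance region. A few weak users can then be served only if the user groups that are held at a low rate satisfy the formula.

\item Section~\ref{section_hardness} proves the main result: proportional fairness is NP-hard to approximate within $(K\Lambda)^{1-\varepsilon}$. It also treats the harmonic mean, all other finite $\alpha>1$, and two cells without data sharing.

\item Section~\ref{section_strategies} analyzes two low-complexity strategies. The first matches the main result. The second shows that the hardness begins exactly at proportional fairness.
\end{itemize}

\begin{table}[t]
\caption{Approximation Factors for the Power Mean $f_p$ of the Rates ($\alpha=1-p$; One Cell Unless Stated Otherwise)}
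\label{table_summary}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Utility & Polynomial time & NP-hard \\
\hline
$0<p\leq 1$ & $(\Lambda \ln K)^{O(1/p)}$ & \\
$p=0$ & $2K\Lambda$ & $(K\Lambda)^{1-\varepsilon}$ \\
$-\infty<p<0$ & $\min(2K\Lambda,K^{1/|p|})$ & $2^{(\log K)^{1-\varepsilon}}$ \\
$p=-\infty$ & $1$ (known) & \\
$p=0$, two cells & & $2^{K^c}$ for every $c$ \\
\hline
\end{tabular}
\end{table}

\subsection{Notation}

Vectors and matrices are written in lower-case and upper-case boldface. The transpose and conjugate transpose are $(\cdot)^T$ and $(\cdot)^H$, the identity matrix is $\vect{I}$, and $\|\cdot\|$ is the Euclidean norm. We write $[n]=\{1,\ldots,n\}$ and $\log=\log_2$. Rates are measured in nats, which does not affect any approximation factor.

\section{System Model \& Performance Measures}
\label{section_model}

We use the downlink model of \cite{Bjornson2012} with perfect CSI. One or several base stations (BSs), with $N$ antennas in total, serve $K$ single-antenna users. User $k$ has channel $\vect{h}_k\in\mathbb{C}^N$ and unit noise variance. Its unit-variance data symbol is sent along a beamforming vector $\vect{v}_k\in\mathbb{C}^N$, which is zero on the antennas of BSs that do not serve this user. The beamformers obey
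\begin{equation} \label{eq_power}
\sum_{k=1}^K \vect{v}_k^H\vect{Q}_l\vect{v}_k\leq q_l, \quad l\in[L],
\end{equation}
where the $\vect{Q}_l$ are positive semi-definite and have a positive definite sum.

\subsection{Examples: Two Basic Scenarios}

\subsubsection{Single Cell} Every antenna may serve every user, and the only constraint is $\sum_k\|\vect{v}_k\|^2\leq P$. This also describes ideal network MIMO under a total power constraint.

\subsubsection{Two Cells Without Data Sharing} Each user is served by one of two BSs. The beamformers are designed jointly, and each BS has its own total power constraint.

Both are special cases of the robust multicell model in \cite{Bjornson2012}, so our hardness results apply to that model too.

\subsection{User Performance}

Interference is treated as noise. The signal-to-interference-and-noise ratio (SINR) and the rate of user $k$ are
\begin{equation}
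\SINR_k=\frac{|\vect{h}_k^H\vect{v}_k|^2}{1+\sum_{k'\neq k}|\vect{h}_k^H\vect{v}_{k'}|^2}, \quad r_k=\ln(1+\SINR_k).
\end{equation}

\begin{definition}
The \emph{performance region} $\mathcal{R}$ is the set of rate vectors $\vect{r}=(r_1,\ldots,r_K)$ produced by feasible beamformers.
\end{definition}

Let $\SNR_k$ be the largest SINR of user $k$ when it is the only active user. In a single cell, $\SNR_k=P\|\vect{h}_k\|^2$. We set
\begin{equation}
\SNR=\max_k \SNR_k, \qquad \Lambda=1+\ln(1+\SNR).
\end{equation}
Since $\ln(1+x)\leq x$, we have
\begin{equation} \label{eq_log_bound}
\ln(1+x)\leq \Lambda\,\frac{x}{1+x} \quad \text{for } 0\leq x\leq \SNR.
\end{equation}
In particular, no rate exceeds $\Lambda$.

A single cell is conveniently analyzed in its \emph{dual uplink}. There, user $k$ transmits with power $\lambda_k\geq0$, and a receive filter $\vect{w}\neq\vect{0}$ gives it the SINR
\begin{equation} \label{eq_uplink}
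\frac{\lambda_k|\vect{w}^H\vect{h}_k|^2}{\|\vect{w}\|^2+\sum_{k'\neq k}\lambda_{k'}|\vect{w}^H\vect{h}_{k'}|^2}.
\end{equation}
The maximum of \eqref{eq_uplink} over $\vect{w}$ is $\tau_k/(1-\tau_k)$, where
\begin{equation} \label{eq_tau}
\tau_k=\lambda_k\vect{h}_k^H\vect{S}^{-1}\vect{h}_k, \qquad \vect{S}=\vect{I}+\sum_{k'}\lambda_{k'}\vect{h}_{k'}\vect{h}_{k'}^H .
\end{equation}
Note that $\tau_k$ does not decrease when other users are switched off. If $\mu_1,\mu_2,\ldots$ are the eigenvalues of $\vect{S}-\vect{I}$, then
\begin{equation} \label{eq_sum_tau}
\sum_k\tau_k=\sum_i\frac{\mu_i}{1+\mu_i}.
\end{equation}

\begin{lemma}[Duality \cite{Schubert2004,Viswanath2003}] \label{lemma_duality}
In a single cell, a set of SINR targets can be met with total power $P$ if and only if it can be met in the dual uplink with $\sum_k\lambda_k\leq P$. An uplink solution is converted into downlink beamformers by solving a linear system.
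\end{lemma}

\subsection{System Performance}

The system performance is a power mean of the rates,
\begin{equation}
f_p(\vect{r})=\Big(\frac1K\sum_{k=1}^K r_k^p\Big)^{1/p}, \qquad -\infty\leq p\leq 1,
\end{equation}
where $p=0$ and $p=-\infty$ are defined as limits. Maximizing $f_p$ is the same as maximizing the $\alpha$-fair utility with $\alpha=1-p$. The four utilities listed in \cite{Bjornson2012} correspond to
\begin{itemize}
\item $p=1$: the sum rate;
\item $p=0$: proportional fairness, $f_0(\vect{r})=\prod_k r_k^{1/K}$;
\item $p=-1$: the harmonic mean;
\item $p=-\infty$: max-min fairness.
\end{itemize}
We write $f_p^\star=\max_{\vect{r}\in\mathcal{R}}f_p(\vect{r})$. All inputs are rational numbers, and beamformers are computed to any desired accuracy.

\begin{definition}
An algorithm \emph{approximates $f_p^\star$ within a factor $\kappa$} if it always returns feasible beamformers with $f_p(\vect{r})\geq f_p^\star/\kappa$. We call $f_p^\star$ \emph{NP-hard to approximate within $\kappa$} if it is NP-hard to distinguish $f_p^\star\geq a$ from $f_p^\star<a/\kappa$ for a given $a$.
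\end{definition}

Unless $\mathrm{P}=\mathrm{NP}$, such hardness excludes polynomial-time algorithms with factor $\kappa$. It also excludes polynomial-time upper bounds that are always within $\kappa$ of $f_p^\star$, and thus applies equally to the computation of benchmarks.

Our reductions start from the following problem.

\begin{definition}
A \emph{monotone formula} $F$ is built from $n$ Boolean variables by AND and OR operations. Its \emph{size} $D$ is the larger of $n$ and the number of variable occurrences. A set $\mathcal{A}\subseteq[n]$ \emph{satisfies} $F$ if $F$ is true when exactly the variables in $\mathcal{A}$ are true. The smallest size of a satisfying set is denoted $w(F)$; note that $1\leq w(F)\leq n$.
\end{definition}

\begin{lemma}[\cite{Dinur2005,Dinur2004}] \label{lemma_known}
The following problems are NP-hard.
\begin{enumerate}
\item[a)] For any fixed $\gamma\in(0,1/2)$, distinguish $w(F)\leq\gamma n$ from $w(F)\geq(1-\gamma)n$.
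\item[b)] For any fixed $\varepsilon\in(0,1)$, given $F$ and $t$, distinguish $w(F)\leq t$ from $w(F)>2^{(\log D)^{1-\varepsilon}}t$.
\end{enumerate}
\end{lemma}

Part a) is the theorem of Dinur, Guruswami, Khot, and Regev \cite{Dinur2005} on vertex covers of $k$-uniform hypergraphs, for a large constant $k$.\footnote{They separate covers of measure close to $1/(k-1)$ from covers of measure close to one. Their vertex weights are removed in the standard way, by duplicating vertices.} The formula is the AND, over all hyperedges, of the OR of the vertices in the hyperedge. Part b) is due to Dinur and Safra \cite{Dinur2004}, and holds already for formulas of depth three.

\section{Monotone Formulas in the Performance Region}
\label{section_embedding}

In this section, we build a single-cell system from an arbitrary monotone formula. Each variable becomes a large group of users, and a variable is true when its group is held at a low rate. We first describe two ingredients.

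\subsection{Formulas as Networks}

We represent $F$ by a graph with two terminals. An occurrence of variable $j$ is a single edge with label $j$, an AND is a parallel connection, and an OR is a series connection. The graph has at most $D$ edges, which we number within $[D]$, and at most $D+1$ nodes. Induction over the formula gives the following fact.

\begin{lemma} \label{lemma_cut}
A set $\mathcal{A}$ satisfies $F$ if and only if deleting all edges with labels in $\mathcal{A}$ disconnects the terminals.
\end{lemma}

We assign one \emph{node antenna} to each node $x$, with unit vector $\vect{e}_x$. For an edge $\ell$ with endpoints $x,y$, let $\vect{b}_\ell=\vect{e}_x-\vect{e}_y$. Let $\vect{b}_0$ be the corresponding difference for the two terminals, and let $\mathcal{E}_j$ be the set of edges with label $j$. Expressing connectivity through such differences is a standard device for span programs \cite{Karchmer1993}. Linear systems were used to encode covering problems in \cite{Arora1997}.

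\subsection{Vectors in Robust General Position}

A variable may label many edges, while a user has only one channel vector. The next lemma lets a group of users detect all of its edges at once.

\begin{lemma} \label{lemma_general_position}
Fix $\gamma\in(0,1)$. There is a constant $B\geq 1$ such that, for each $D$, one can construct in time polynomial in $D$ a list $\vect{c}_1,\ldots,\vect{c}_M\in\mathbb{Z}^D$ with entries in $[-B,B]$ and the following property. For all $\vect{z}\in\mathbb{C}^D$ and $z_0\in\mathbb{C}$, at most $\gamma M$ indices $u$ satisfy
\begin{equation}
|z_0+\vect{c}_u^T\vect{z}|<\|\vect{z}\|/4 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appendix_embedding}.
\end{IEEEproof}

Repeating the list preserves this property. We therefore use lists $\vect{c}_1,\ldots,\vect{c}_m$ whose length $m$ is any multiple of $M$.

\subsection{The Embedding}

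Fix $F$ and $\gamma\in(0,1/2)$. Choose a list length $m\geq6/\gamma$, an integer $J\geq1$, and $\delta\in(0,1]$. Besides the node antennas, the BS has \emph{shared antennas} $\vect{a}_{ji}$ and \emph{private antennas} $\vect{f}_{jiu}$, for $j\in[n]$, $i\in[D]$, and $u\in[m]$. All of these are distinct unit coordinate vectors. There are two kinds of users:
\begin{itemize}
\item \emph{Group $j$} consists of the $Dm$ users with channels
\begin{equation} \label{eq_group_channels}
\vect{h}_{jiu}=\underbrace{\vect{a}_{ji}+\sum_{\ell\in\mathcal{E}_j}c_{u,\ell}\,\vect{b}_\ell}_{=\,\vect{g}_{jiu}}+\,\delta\,\vect{f}_{jiu}.
\end{equation}
\item There are $J$ \emph{weak users}, each with channel $\delta\,\vect{b}_0$.
\end{itemize}
Hence $K=nDm+J$.

The mechanism is as follows. A beam that reaches a weak user must differ greatly between the two terminals, and so it differs greatly across the edges of some cut. Most users in the groups that own these edges receive strong interference. The private antennas are too weak to cancel or overcome it, so those users must compete for $O(D)$ spatial dimensions. The other groups can use their private antennas undisturbed.

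\begin{theorem} \label{theorem_embedding}
The system above has the following properties.
\begin{enumerate}
\item[a)] Let $\mathcal{A}$ satisfy $F$, let $\Gamma\geq1$, and let $P\geq K\Gamma/\delta^2$. Then one can simultaneously achieve SINR $\Gamma$ for all users in the groups $j\notin\mathcal{A}$, SINR $1/m$ for all users in the groups $j\in\mathcal{A}$, and SINR $1/(2KB^2D^2)$ for all weak users.
\item[b)] For any $P$ and any feasible beamformers, at least one of the following holds:
\begin{enumerate}
\item[(i)] every weak user has SINR at most $32K^2P\delta^4$;
\item[(ii)] there is a set $\mathcal{A}$ satisfying $F$ such that, in each group $j\in\mathcal{A}$, at least $(1-2\gamma)Dm$ users have SINR at most $6/(\gamma m)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appendix_embedding}.
\end{IEEEproof}

With $P=K\Gamma/\delta^2$, the bound in (i) is $32K^3\Gamma\delta^2$. It can be made arbitrarily small through $\delta$, while the SINRs in a) do not depend on $\delta$. Consequently, any utility that cannot afford to starve the weak users must pay for a satisfying set of $F$.

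\section{Hardness of Fair Resource Allocation}
\label{section_hardness}

\subsection{Proportional Fairness}

The following theorem is the main result of the paper.

\begin{theorem} \label{theorem_pf}
Fix $\varepsilon\in(0,1)$ and an integer $\beta\geq0$. In a single cell, $f_0^\star$ is NP-hard to approximate within
\begin{equation}
(K\Lambda)^{1-\varepsilon},
\end{equation}
even on instances with real channels and $\Lambda=\Theta(K^\beta+\ln K)$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appendix_hardness}.
\end{IEEEproof}

For $\beta=0$, the SNR is polynomial in $K$, that is, $O(\log K)$ dB. The factor $K^{1-\varepsilon}$ is therefore not caused by an exponentially large dynamic range. Large values of $\beta$ show that the dependence on $\Lambda$ is also unavoidable. Theorem~\ref{theorem_mrt} below shows that the exponent of $K\Lambda$ cannot be increased.

\subsection{The Harmonic Mean and Stronger Fairness}

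The max-min solution approximates $f_p^\star$ within $K^{1/|p|}$ when $p<0$, because $\min_k r_k\leq f_p(\vect{r})\leq K^{1/|p|}\min_k r_k$. One could hope that the problem becomes easy once $|p|$ is a large constant. The next theorem rules out every polylogarithmic factor, for every finite $p<0$.

\begin{theorem} \label{theorem_harmonic}
Fix $p\in(-\infty,0)$ and $\varepsilon\in(0,1)$. In a single cell, $f_p^\star$ is NP-hard to approximate within $2^{(\log K)^{1-\varepsilon}}$, even on instances with $\SNR\leq K^{O(1)}$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appendix_hardness}.
\end{IEEEproof}

\subsection{Two Cells Without Data Sharing}

In a single cell, a user that suffers interference can always be given a stronger signal from the same antennas. This is what limits the loss to $2K\Lambda$. Without data sharing that option is gone, and the problem becomes much harder.

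\begin{theorem} \label{theorem_two_cells}
Fix an integer $c\geq1$. With two cells and no data sharing, $f_0^\star$ is NP-hard to approximate within $2^{K^c}$. It is NP-hard to approximate within $K^c$ even if all channel coefficients and power limits are integers bounded by $K^{O(1)}$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appendix_hardness}.
\end{IEEEproof}

\subsection{Extensions to the System Model}

Part b) of Theorem~\ref{theorem_embedding} holds for every $P$. Multiplying the power by $K^c$, for a fixed $c$, is offset by dividing $\delta^2$ by $K^c$, and changes the largest possible rate only by a constant factor. Theorems~\ref{theorem_pf} and~\ref{theorem_harmonic} therefore remain true if the algorithm may use $K^c$ times the power of the optimum that it is compared with.

For the same reason, they hold under per-antenna power constraints. A limit of $P$ on each antenna allows the solution in part a), and implies a total power of at most $NP\leq 3KP$.

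\section{Low-complexity Strategies with Guarantees}
\label{section_strategies}

\subsection{Equal-Power Maximum Ratio Transmission}

Suppose that every antenna may serve every user, under arbitrary constraints \eqref{eq_power}. Let $\bar{\vect{v}}_k$ attain $\SNR_k$ when user $k$ is alone; finding it is a convex problem. \emph{Equal-power MRT} uses $\vect{v}_k=\bar{\vect{v}}_k/\sqrt{K}$. In a single cell, this is $\vect{v}_k=\sqrt{P/K}\,\vect{h}_k/\|\vect{h}_k\|$.

\begin{theorem} \label{theorem_mrt}
Equal-power MRT is feasible and approximates $f_p^\star$ within $2K\Lambda$ for every $p$.
\end{theorem}
\begin{IEEEproof}
Each $\bar{\vect{v}}_{k'}$ satisfies \eqref{eq_power} on its own. This gives feasibility, and also $|\vect{h}_k^H\bar{\vect{v}}_{k'}|^2\leq\SNR_k$ for all $k,k'$. With $x_k=\SNR_k/(1+\SNR_k)$, we obtain $\SINR_k\geq x_k/K$ and hence $r_k\geq x_k/(2K)$. By \eqref{eq_log_bound}, no feasible solution gives user $k$ a rate above $\Lambda x_k$. The claim follows since $f_p$ is increasing and homogeneous.
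\end{IEEEproof}

Together, Theorems~\ref{theorem_pf} and~\ref{theorem_mrt} show that, unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time approximation factor for proportional fairness has exponent exactly one in $K\Lambda$.

\subsection{Greedy Selection When Users May Be Dropped}

For $p>0$, a user with zero rate does not destroy the utility, so the weak users of Section~\ref{section_embedding} can be ignored. We show that this removes the polynomial barrier on all instances. Our aim is only to locate the transition, and we do not optimize the logarithmic factors.

Algorithm 1 in Table~\ref{table_algorithm} adds users one at a time, in the spirit of greedy user selection \cite{Dimic2005}. It works in the dual uplink and gives each new user only enough power to reach a small target.

\begin{table}[t]
\caption{Algorithm 1: Greedy Selection for $0<p\leq1$}
\label{table_algorithm}
\hrule\medskip
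\renewcommand{\labelenumi}{\theenumi:}
\begin{enumerate}
\item \textbf{for} each $T\in[K]$ and each $\rho\in\{1,\frac12,\frac14,\ldots\}$ with \\ $\rho\geq\min(1,\ln(1+\SNR))/(2K^{2/p})$:
\item \quad set $\theta=\rho/2$, $\vect{S}=\vect{I}$, and $\lambda_k=0$ for all $k$
\item \quad \textbf{repeat} $T$ times:
\item \qquad pick a new user $k$ with $\frac{P}{T}\vect{h}_k^H\vect{S}^{-1}\vect{h}_k\geq\theta$; if there is none, this run fails
\item \qquad set $\lambda_k=2^{-i}\frac{P}{T}$ for the least $i\geq0$ with $\lambda_k\vect{h}_k^H\vect{S}^{-1}\vect{h}_k\leq\theta$
\item \qquad add $\lambda_k\vect{h}_k\vect{h}_k^H$ to $\vect{S}$
\item \textbf{return} the successful run with the largest $T\rho^p$, converted to the downlink by Lemma~\ref{lemma_duality}
\end{enumerate}
\medskip\hrule
\end{table}

\begin{theorem} \label{theorem_greedy}
Fix a rational $p\in(0,1]$. In a single cell, Algorithm 1 runs in polynomial time and approximates $f_p^\star$ within
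\begin{equation}
32\Lambda^2\big(32\Lambda(1+\ln K)\big)^{1/p}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{appendix_greedy}.
\end{IEEEproof}

When the SNR is polynomial in $K$, the best achievable factor thus jumps from polylogarithmic, for every fixed $p>0$, to nearly linear at $p=0$.

\begin{remark}
The hardness results are worst-case statements. They do not say that local methods perform poorly on typical fading channels. As in \cite{Liu2011,Bjornson2012}, they concern a single choice of beamformers, and do not cover time-sharing or dirty-paper coding. For $-\infty<p<0$, a gap remains between Theorem~\ref{theorem_harmonic} and the polynomial upper bounds in Table~\ref{table_summary}.
\end{remark}

\section{Conclusions}

This paper determined how well proportional fairness can be approximated in the cooperative MISO downlink. Up to an arbitrarily small change in the exponent, the answer is the factor $K\Lambda$ that equal-power MRT already attains. The harmonic mean admits no polylogarithmic approximation, while every $\alpha$-fair utility with $\alpha<1$ does when the SNR is polynomial. Without data sharing, two cells suffice to exclude even exponential guarantees for proportional fairness. The common cause is that a performance region can encode any monotone formula. Unless $\mathrm{P}=\mathrm{NP}$, the super-polynomial cost of monotonic optimization is therefore necessary not only for finding the proportionally fair optimum, but also for estimating its order of magnitude.

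\appendices

\section{Proofs for the Embedding}
\label{appendix_embedding}

\subsubsection*{\textbf{Proof of Lemma \ref{lemma_general_position}}}

We may assume $\vect{z}\neq\vect{0}$. Let $\boldsymbol{\xi}\in\{-1,1\}^D$ have four-wise independent uniform entries. Such a vector can be drawn uniformly from an explicit list of polynomial size \cite{Alon1986}. Expanding the moments gives
\begin{equation*}
\mathbb{E}|\boldsymbol{\xi}^T\vect{z}|^2=\|\vect{z}\|^2, \qquad \mathbb{E}|\boldsymbol{\xi}^T\vect{z}|^4\leq3\|\vect{z}\|^4 .
\end{equation*}
By the Paley--Zygmund inequality, $|\boldsymbol{\xi}^T\vect{z}|\geq\|\vect{z}\|/2$ with probability at least $3/16$.

Choose integers $t$ and $A$ with $(13/16)^t+1/A\leq\gamma$. Let
\begin{equation*}
\vect{c}=\sum_{i=1}^t n_i\boldsymbol{\xi}_i,
\end{equation*}
where the $\boldsymbol{\xi}_i$ are copies of $\boldsymbol{\xi}$, the $n_i$ are uniform on $[A]$, and all are independent. Except with probability $(13/16)^t$, some $i$ has $|\boldsymbol{\xi}_i^T\vect{z}|\geq\|\vect{z}\|/2$. Take the first such $i$ and condition on everything but $n_i$. The $A$ possible values of $z_0+\vect{c}^T\vect{z}$ are then at mutual distance at least $\|\vect{z}\|/2$, so at most one has modulus below $\|\vect{z}\|/4$. The total probability of a small modulus is thus at most $\gamma$.

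Let $\vect{c}_1,\ldots,\vect{c}_M$ list the values of $\vect{c}$ over all equally likely outcomes. Since $t$ and $A$ are constants, $M$ is polynomial in $D$, and we can take $B=tA$.

\subsubsection*{\textbf{Proof of Theorem \ref{theorem_embedding}}}

By Lemma~\ref{lemma_duality}, we may work in the dual uplink throughout.

\emph{Part a).} Use power $\Gamma/\delta^2$ in the groups $j\notin\mathcal{A}$, power $1$ in the groups $j\in\mathcal{A}$, and power $1/\delta^2$ for the weak users. The total is at most $K\Gamma/\delta^2$.

For a user in a group $j\notin\mathcal{A}$, the filter $\vect{f}_{jiu}$ sees no other user and gives SINR $\Gamma$. For a user in a group $j\in\mathcal{A}$, the filter $\vect{a}_{ji}$ sees $m-1$ other users with unit received power, and gives SINR $1/m$.

For the weak users, delete the edges with labels in $\mathcal{A}$. Let $\vect{w}$ be the sum of $\vect{e}_x$ over the nodes that remain connected to the first terminal. By Lemma~\ref{lemma_cut}, $|\vect{w}^H\vect{b}_0|=1$, so each weak user is received with power $1$. Moreover, $\vect{w}^H\vect{b}_\ell=0$ for every remaining edge, so the groups $j\notin\mathcal{A}$ cause no interference. Every other user causes interference at most $B^2D^2$, and $\|\vect{w}\|^2\leq D+1$. The denominator of \eqref{eq_uplink} is therefore at most $D+1+(K-1)B^2D^2\leq2KB^2D^2$.

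\emph{Part b).} Fix powers with $\sum_k\lambda_k\leq P$. Call a group member \emph{loud} if $\lambda_k\delta^2\geq1/m$, and \emph{quiet} otherwise. Let $\mathcal{A}$ be the set of groups that have at most $\gamma Dm$ loud members.

\emph{Case 1: $\mathcal{A}$ satisfies $F$.} Let $\mathcal{Q}$ be the set of quiet members of a group $j\in\mathcal{A}$. By \eqref{eq_group_channels}, the Gram matrix of the vectors $\sqrt{\lambda_k}\vect{h}_k$, $k\in\mathcal{Q}$, is the sum of two matrices. The first is the Gram matrix of the vectors $\sqrt{\lambda_k}\vect{g}_k$. It has rank at most $2D$, since these vectors lie in the span of $D$ shared antennas and at most $D$ vectors $\vect{b}_\ell$. The second is diagonal, with entries $\lambda_k\delta^2<1/m$. By Weyl's inequality, all but $2D$ of the at most $Dm$ eigenvalues of the sum are below $1/m$.

Switching off all users outside $\mathcal{Q}$ and applying \eqref{eq_sum_tau}, we get
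\begin{equation*}
\sum_{k\in\mathcal{Q}}\tau_k\leq 2D+\frac{Dm}{m}=3D .
\end{equation*}
Hence at most $\gamma Dm$ members of $\mathcal{Q}$ have $\tau_k>3/(\gamma m)$. At least $(1-2\gamma)Dm$ users in the group are left, and these have $\tau_k\leq3/(\gamma m)\leq1/2$. Their SINR is at most $2\tau_k\leq 6/(\gamma m)$, which proves (ii).

\emph{Case 2: $\mathcal{A}$ does not satisfy $F$.} By Lemma~\ref{lemma_cut}, the terminals are joined by a path of at most $D$ edges, all with labels outside $\mathcal{A}$. Consider a weak user with any filter $\vect{w}$, and set $\Delta=|\vect{w}^H\vect{b}_0|$. We may assume $\Delta>0$. As $\vect{b}_0$ is a signed sum of the $\vect{b}_\ell$ along the path, one of its edges has $|\vect{w}^H\vect{b}_\ell|\geq\Delta/D$. Let $j\notin\mathcal{A}$ be the label of this edge.

Define $\vect{z}\in\mathbb{C}^D$ by $z_\ell=\vect{w}^H\vect{b}_\ell$ for $\ell\in\mathcal{E}_j$, and $z_\ell=0$ otherwise. Then $\|\vect{z}\|\geq\Delta/D$ and
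\begin{equation*}
\vect{w}^H\vect{g}_{jiu}=\vect{w}^H\vect{a}_{ji}+\vect{c}_u^T\vect{z}.
\end{equation*}
Applying Lemma~\ref{lemma_general_position} for each $i$, at most $\gamma Dm$ members of group $j$ have $|\vect{w}^H\vect{g}_{jiu}|<\Delta/(4D)$. The group has more than $\gamma Dm$ loud members. Hence some loud member $k$ has $|\vect{w}^H\vect{g}_k|\geq\Delta/(4D)$.

Let $\vect{f}_k$ be its private antenna, so that $\vect{g}_k=\vect{h}_k-\delta\vect{f}_k$. The Cauchy--Schwarz inequality gives
\begin{equation*}
|\vect{w}^H\vect{g}_k|^2\leq\Big(\frac1{\lambda_k}+\delta^2\Big)\Big(\lambda_k|\vect{w}^H\vect{h}_k|^2+|\vect{w}^H\vect{f}_k|^2\Big).
\end{equation*}
The first factor is at most $(m+1)\delta^2$ because $k$ is loud. The second is at most the denominator of \eqref{eq_uplink} for the weak user. Its numerator is at most $P\delta^2\Delta^2$. The SINR of the weak user is therefore at most
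\begin{equation*}
16D^2(m+1)P\delta^4\leq32K^2P\delta^4,
\end{equation*}
where we used $Dm\leq K$. This proves (i).

\section{Proofs of the Hardness Results}
\label{appendix_hardness}

We repeatedly use that $x/2\leq\ln(1+x)$ for $0\leq x\leq1$ and $\ln(1+x)\leq x$ for $x\geq 0$. By increasing $m$, we may assume that $K$ exceeds any given constant.

\subsubsection*{\textbf{Proof of Theorem \ref{theorem_pf}}}

Choose $\gamma\leq\varepsilon/14$ such that $1/\gamma$ is an integer, and let $F$ be an instance of Lemma~\ref{lemma_known}a). Take a polynomially bounded common multiple $m$ of $M$ and $1/\gamma$ with $m\geq(12B^2D^2/\gamma)^{1/\gamma}$, and set $J=\gamma nDm$. Then $m\leq K\leq2D^2m$, which implies
\begin{equation} \label{eq_pf_parameters}
2B^2D^2\leq K, \qquad \frac{6}{\gamma m}\leq\frac{12D^2}{\gamma K}\leq K^{\gamma-1}.
\end{equation}
Let $R=K^\beta$, $Z=KR$, and $\Gamma=2^R$. Let $\delta$ be the largest power of two with
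\begin{equation} \label{eq_pf_delta}
32K^3\Gamma\delta^2\leq Z^{-2/\gamma},
\end{equation}
and set $P=K\Gamma/\delta^2$. The instance is constructed in polynomial time.

The largest squared channel norm lies between $1$ and $4B^2D^2$, so $\Lambda=\Theta(R+\ln K)$. Since $\SNR\geq P\geq\Gamma^2$, we have for large $K$ that
\begin{equation} \label{eq_pf_lambda}
R\leq\Lambda\leq RZ^{\gamma}.
\end{equation}

Suppose first that $w(F)\leq\gamma n$, and apply Theorem~\ref{theorem_embedding}a) with a smallest satisfying set. The weak users and the groups in $\mathcal{A}$ form a fraction at most $2\gamma$ of all users. By \eqref{eq_pf_parameters}, their SINRs are at least $K^{-2}$, so their rates are at least $K^{-3}$. All other users have rate at least $R/2$. Therefore
\begin{equation} \label{eq_pf_yes}
f_0^\star\geq\frac R2\,(RK^3)^{-2\gamma}\geq\frac R2\,Z^{-6\gamma}.
\end{equation}

Suppose instead that $w(F)\geq(1-\gamma)n$, and apply Theorem~\ref{theorem_embedding}b) to any feasible solution. Recall that no rate exceeds $\Lambda$. In case (i), a fraction $\gamma/(1+\gamma)\geq\gamma/2$ of the users have rate at most $Z^{-2/\gamma}$ by \eqref{eq_pf_delta}. Hence $f_0\leq\Lambda/Z\leq RZ^{\gamma-1}$. In case (ii), a fraction at least
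\begin{equation*}
\frac{(1-\gamma)(1-2\gamma)}{1+\gamma}\geq1-4\gamma
\end{equation*}
of the users have rate at most $K^{\gamma-1}$, by \eqref{eq_pf_parameters}. From \eqref{eq_pf_lambda} we get $K^{\gamma-1}/\Lambda\leq Z^{\gamma-1}$, and so
\begin{equation*}
f_0\leq\Lambda\Big(\frac{K^{\gamma-1}}{\Lambda}\Big)^{1-4\gamma}\leq RZ^{\gamma}Z^{-1+5\gamma}.
\end{equation*}
In both cases,
\begin{equation} \label{eq_pf_no}
f_0^\star\leq RZ^{-1+6\gamma}.
\end{equation}

The ratio between \eqref{eq_pf_yes} and \eqref{eq_pf_no} is $Z^{1-12\gamma}/2$. It exceeds $Z^{1-13\gamma}$ for large $K$. Finally, \eqref{eq_pf_lambda} gives
\begin{equation*}
(K\Lambda)^{1-\varepsilon}\leq Z^{(1+\gamma)(1-14\gamma)}\leq Z^{1-13\gamma},
\end{equation*}
which completes the reduction.

\subsubsection*{\textbf{Proof of Theorem \ref{theorem_harmonic}}}

Let $q=-p$ and $\Phi=\sum_k r_k^{-q}=Kf_p^{-q}$, and let $\Phi^\star$ be the minimum of $\Phi$. Given a formula $F$, set $\gamma=1/4$, $J=1$, and $\Gamma=2$. Take a polynomially bounded multiple $m$ of $M$ with
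\begin{equation*}
m\geq\max\big(24,\;D^{1/q},\;(8B^2D^4)^q\big).
\end{equation*}
Choose $\delta\geq K^{-O(1)}$ such that $(64K^3\delta^2)^{-q}\geq D^2m^{1+q}$, and set $P=2K/\delta^2$. Then $K\leq D^{O(1)}$ and $\SNR\leq K^{O(1)}$.

Theorem~\ref{theorem_embedding}a), applied to a smallest satisfying set, gives
\begin{align*}
\Phi^\star&\leq nDm+w(F)Dm(2m)^q+(4KB^2D^2)^q\\
&\leq(2^q+2)\,w(F)\,Dm^{1+q}.
\end{align*}
Here we used $n\leq D\leq m^q$ for the first term, and $K\leq2D^2m$ and $(8B^2D^4)^q\leq m$ for the last.

Conversely, apply Theorem~\ref{theorem_embedding}b) to any feasible solution. In case (i), the weak user alone contributes at least $D^2m^{1+q}\geq w(F)Dm^{1+q}$ to $\Phi$. In case (ii), at least $w(F)Dm/2$ users have rate at most $24/m$. In both cases,
\begin{equation*}
\Phi^\star\geq\frac{w(F)\,Dm^{1+q}}{2\cdot24^q}.
\end{equation*}

Thus $\Phi^\star/(Dm^{1+q})$ equals $w(F)$ up to factors that depend only on $q$. Lemma~\ref{lemma_known}b) with parameter $\varepsilon/2$ now gives a gap of $\Omega(2^{(\log D)^{1-\varepsilon/2}/q})$ for $f_p^\star$. Since $\log K=O(\log D)$, this exceeds $2^{(\log K)^{1-\varepsilon}}$ for large $D$.

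\subsubsection*{\textbf{Proof of Theorem \ref{theorem_two_cells}}}

Let $\gamma=1/6$, and let $F$ be an instance of Lemma~\ref{lemma_known}a). Take a polynomially bounded multiple $m\geq\max(B,D)$ of $M$, and an integer $\kappa\geq1$. Each cell has $nm$ users, so $K=2nm$.
\begin{itemize}
\item The first BS has antennas $\vect{f}_{ju}$ and power $nm$. It serves users $(j,u)$, for $j\in[n]$ and $u\in[m]$, with channels $\vect{f}_{ju}+\kappa\sum_{\ell\in\mathcal{E}_j}c_{u,\ell}\vect{b}_\ell$.
\item The second BS has the node antennas and power $nm(D+1)$. All of its users have channel $\vect{b}_0$.
\end{itemize}
We work directly in the downlink. The exponents hidden in $K^{O(1)}$ below do not depend on $\kappa$.

Suppose that $\mathcal{A}$ satisfies $F$ and $|\mathcal{A}|\leq\gamma n$. Use the beamformer $\vect{f}_{ju}$ for user $(j,u)$. For every user in the second cell, use the vector $\vect{w}$ from the proof of Theorem~\ref{theorem_embedding}a). These users have SINR $1/(nm)$. User $(j,u)$ has SINR $1$ if $j\notin\mathcal{A}$, and at least $\kappa^{-2}K^{-O(1)}$ if $j\in\mathcal{A}$. The last kind form a fraction at most $\gamma/2$ of all users, so
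\begin{equation*}
f_0^\star\geq\kappa^{-\gamma}K^{-O(1)}.
\end{equation*}

Suppose instead that $w(F)\geq(1-\gamma)n$, and consider any feasible solution with $f_0>0$. Among the beamformers of the second cell, let $\vect{w}$ maximize $\Delta=|\vect{b}_0^T\vect{w}|$. Then $0<\Delta\leq K^{O(1)}$, and all rates in that cell are at most $\Delta^2$.

Every path between the terminals has an edge with $|\vect{b}_\ell^T\vect{w}|\geq\Delta/D$. By Lemma~\ref{lemma_cut}, the labels of all such edges satisfy $F$, so there are at least $(1-\gamma)n$ of them. For each such label $j$, Lemma~\ref{lemma_general_position} shows that at least $(1-\gamma)m$ users $(j,u)$ receive interference at least $\kappa^2\Delta^2/(16D^2)$ from $\vect{w}$. No user in the first cell receives signal power above $K$. Hence a fraction $\varphi\geq1-2\gamma$ of the first cell has rate at most $K^{O(1)}(\kappa\Delta)^{-2}$, and the rest has rate at most $K$. It follows that
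\begin{equation*}
f_0^2\leq K^{O(1)}\Delta^{2(1-\varphi)}\kappa^{-2\varphi}\leq K^{O(1)}\kappa^{-2(1-2\gamma)}.
\end{equation*}

The gap between the two cases is $\kappa^{1-3\gamma}K^{-O(1)}=\sqrt{\kappa}\,K^{-O(1)}$. The choice $\kappa=16^{K^c}$, which has polynomially many bits, proves the first claim. A large enough constant power of $K$ proves the second.

\section{Proof of Theorem \ref{theorem_greedy}}
\label{appendix_greedy}

There are polynomially many runs, and all powers have polynomially many bits. Each successful run uses total power at most $P$. We first bound the utility of a successful run, and then show that a good run succeeds.

\emph{Successful runs.} Each step multiplies $\det\vect{S}$ by a number between $1+\theta/2$ and $1+\theta$. At the end, $\ln\det\vect{S}\geq T\theta/4$. The eigenvalues of $\vect{S}-\vect{I}$ are at most $\SNR$, so \eqref{eq_log_bound} and \eqref{eq_sum_tau} give
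\begin{equation*}
\sum_k\tau_k\geq\frac{\ln\det\vect{S}}{\Lambda}\geq\frac{T\theta}{4\Lambda}.
\end{equation*}
Only $T$ users are active, and each has $\tau_k\leq\theta$ because $\vect{S}$ only grows. At least $T/(8\Lambda)$ of them therefore have $\tau_k\geq\theta/(8\Lambda)$. Since $r_k=-\ln(1-\tau_k)\geq\tau_k$, we obtain
\begin{equation} \label{eq_successful_run}
\sum_k r_k^p\geq\frac{T}{8\Lambda}\Big(\frac{\rho}{16\Lambda}\Big)^p .
\end{equation}

\emph{A good run.} Order the optimal rates as $r_1^\star\geq\cdots\geq r_K^\star$, and let $\lambda_k^\star$ be corresponding uplink powers. Let $s$ maximize $s(r_s^\star)^p$. Then $(r_k^\star)^p\leq s(r_s^\star)^p/k$ for all $k$, so
\begin{equation} \label{eq_best_level}
\sum_k(r_k^\star)^p\leq(1+\ln K)\,s(r_s^\star)^p .
\end{equation}
The left side is at least $(\ln(1+\SNR))^p$, which is achieved by serving one user. Hence $r_s^\star\geq\ln(1+\SNR)/K^{2/p}$. The algorithm therefore tries $T=\lceil s/4\rceil$ together with a value $\rho$ such that $\rho\leq\min(1,r_s^\star)<2\rho$. In particular, $\rho\geq r_s^\star/(2\Lambda)$.

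Suppose that this run fails after selecting at most $T-1$ users. At most $T-1$ users have $\lambda_k^\star>P/T$. Among the first $s\geq4T-3$ users, we can thus find a set $\mathcal{T}$ of $T$ unselected users with $\lambda_k^\star\leq P/T$. Their rates can only increase if all other users are switched off and successive decoding is used. This gives the second inequality in
\begin{align*}
T\rho\leq\sum_{k\in\mathcal{T}}r_k^\star
&\leq\ln\det\Big(\vect{I}+\sum_{k\in\mathcal{T}}\lambda_k^\star\vect{h}_k\vect{h}_k^H\Big)\\
&\leq\ln\det\Big(\vect{S}+\frac PT\sum_{k\in\mathcal{T}}\vect{h}_k\vect{h}_k^H\Big)\\
&\leq\ln\det\vect{S}+\frac PT\sum_{k\in\mathcal{T}}\vect{h}_k^H\vect{S}^{-1}\vect{h}_k\\
&<(T-1)\theta+T\theta<T\rho .
\end{align*}
The last two lines use the concavity of $\ln\det$ and the failure of step 4. This is a contradiction, so the run succeeds.

The returned run consequently has $T\rho^p\geq(s/4)(r_s^\star/(2\Lambda))^p$. Combining this with \eqref{eq_successful_run} and \eqref{eq_best_level} yields
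\begin{equation*}
\sum_k r_k^p\geq\frac{\sum_k(r_k^\star)^p}{32\Lambda(1+\ln K)\,(32\Lambda^2)^p},
\end{equation*}
and taking the $p$th root proves the theorem.

\begin{thebibliography}{99}

\bibitem{Kelly1998}
F.~Kelly, A.~Maulloo, and D.~Tan, ``Rate control for communication networks: Shadow prices, proportional fairness and stability,'' \emph{J. Oper. Res. Soc.}, vol.~49, no.~3, pp. 237--252, 1998.

\bibitem{Mo2000}
J.~Mo and J.~Walrand, ``Fair end-to-end window-based congestion control,'' \emph{IEEE/ACM Trans. Netw.}, vol.~8, no.~5, pp. 556--567, 2000.

\bibitem{Bengtsson2001}
M.~Bengtsson and B.~Ottersten, ``Optimal and suboptimal transmit beamforming,'' in \emph{Handbook of Antennas in Wireless Communications}, L.~C. Godara, Ed. CRC Press, 2001.

\bibitem{Schubert2004}
M.~Schubert and H.~Boche, ``Solution of the multiuser downlink beamforming problem with individual SINR constraints,'' \emph{IEEE Trans. Veh. Technol.}, vol.~53, no.~1, pp. 18--28, 2004.

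\bibitem{Wiesel2006}
A.~Wiesel, Y.~Eldar, and S.~Shamai, ``Linear precoding via conic optimization for fixed MIMO receivers,'' \emph{IEEE Trans. Signal Process.}, vol.~54, no.~1, pp. 161--176, 2006.

\bibitem{Yu2007}
W.~Yu and T.~Lan, ``Transmitter optimization for the multi-antenna downlink with per-antenna power constraints,'' \emph{IEEE Trans. Signal Process.}, vol.~55, no.~6, pp. 2646--2660, 2007.

\bibitem{Bjornson2012}
E.~Bj\"ornson, G.~Zheng, M.~Bengtsson, and B.~Ottersten, ``Robust monotonic optimization framework for multicell MISO systems,'' \emph{IEEE Trans. Signal Process.}, vol.~60, no.~5, pp. 2508--2523, 2012.

\bibitem{Ma2017}
W.-K. Ma, J.~Pan, A.~M.-C. So, and T.-H. Chang, ``Unraveling the rank-one solution mystery of robust MISO downlink transmit optimization: A verifiable sufficient condition via a new duality result,'' arXiv:1602.01569, 2016.

\bibitem{Luo2008}
Z.-Q. Luo and S.~Zhang, ``Dynamic spectrum management: Complexity and duality,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~2, no.~1, pp. 57--73, 2008.

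\bibitem{Liu2011}
Y.-F. Liu, Y.-H. Dai, and Z.-Q. Luo, ``Coordinated beamforming for MISO interference channel: Complexity analysis and efficient algorithms,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~3, pp. 1142--1157, 2011.

\bibitem{Shi2011}
Q.~Shi, M.~Razaviyayn, Z.-Q. Luo, and C.~He, ``An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~9, pp. 4331--4340, 2011.

\bibitem{Kuroda2026}
H.~Kuroda and R.~L.~G. Cavalcante, ``Sum-rate maximization via convex optimization using subgradient projections onto nonlinear spectral radius constraint sets,'' arXiv:2602.21592, 2026.

\bibitem{Utschick2012}
W.~Utschick and J.~Brehmer, ``Monotonic optimization framework for coordinated beamforming in multicell networks,'' \emph{IEEE Trans. Signal Process.}, vol.~60, no.~4, pp. 1899--1909, 2012.

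\bibitem{Liu2012}
L.~Liu, R.~Zhang, and K.-C. Chua, ``Achieving global optimality for weighted sum-rate maximization in the $K$-user Gaussian interference channel with multiple antennas,'' arXiv:1202.2231, 2012.

\bibitem{Liu2024}
Y.-F. Liu, T.-H. Chang, M.~Hong, Z.~Wu, A.~M.-C. So, E.~Jorswieck, and W.~Yu, ``A survey of recent advances in optimization methods for wireless communications,'' \emph{IEEE J. Sel. Areas Commun.}, 2024, arXiv:2401.12025.

\bibitem{Cole2018}
R.~Cole and V.~Gkatzelis, ``Approximating the Nash social welfare with indivisible items,'' \emph{SIAM J. Comput.}, vol.~47, no.~3, pp. 1211--1236, 2018.

\bibitem{Viswanath2003}
P.~Viswanath and D.~Tse, ``Sum capacity of the vector Gaussian broadcast channel and uplink-downlink duality,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~8, pp. 1912--1921, 2003.

\bibitem{Dinur2005}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev, ``A new multilayered PCP and the hardness of hypergraph vertex cover,'' \emph{SIAM J. Comput.}, vol.~34, no.~5, pp. 1129--1146, 2005.

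\bibitem{Dinur2004}
I.~Dinur and S.~Safra, ``On the hardness of approximating label-cover,'' \emph{Inf. Process. Lett.}, vol.~89, no.~5, pp. 247--254, 2004.

\bibitem{Karchmer1993}
M.~Karchmer and A.~Wigderson, ``On span programs,'' in \emph{Proc. Structure in Complexity Theory Conf.}, 1993, pp. 102--111.

\bibitem{Arora1997}
S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk, ``The hardness of approximate optima in lattices, codes, and systems of linear equations,'' \emph{J. Comput. Syst. Sci.}, vol.~54, no.~2, pp. 317--331, 1997.

\bibitem{Dimic2005}
G.~Dimi\'c and N.~Sidiropoulos, ``On downlink beamforming with greedy user selection: Performance analysis and a simple new algorithm,'' \emph{IEEE Trans. Signal Process.}, vol.~53, no.~10, pp. 3857--3868, 2005.

\bibitem{Alon1986}
N.~Alon, L.~Babai, and A.~Itai, ``A fast and simple randomized parallel algorithm for the maximal independent set problem,'' \emph{J. Algorithms}, vol.~7, no.~4, pp. 567--583, 1986.

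\end{thebibliography}

\end{document}
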